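\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\title{Beyond asymptotic control of the average type I error: finite-sample guarantees for Bayesian designs borrowing control data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bayesian trials that borrow historical controls are increasingly judged by their average type I error. When the design prior equals the analysis prior, this error is known to equal the nominal level $\alpha$ for normal data and to approach it for other likelihoods. We show that strict control is available in every regular parametric model with a compact parameter space and a bounded allocation ratio. One fixed sceptical prior on the treatment contrast keeps the error at or below $\alpha$ for every sample size and every prior on the control response and other nuisance parameters, with no asymptotic loss of power. Under ordinary smooth priors on the contrast, the error is within $O(\min(n,n_c)^{-1/2})$ of $\alpha$, uniformly over nuisance priors, where $n$ and $n_c$ are the arm sizes. Both results follow from finite-sample inequalities that allow infinite-dimensional nuisance parameters. Matching lower bounds show that the rates, and the order of the scepticism required, cannot be improved. We apply the results to binary, count and time-to-event endpoints.
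\end{abstract}

\section{Introduction}

Historical controls allow a trial to randomise fewer patients to its control arm. They usually enter through an informative prior, such as a robust meta-analytic predictive prior \cite{schmidli}. The classical type I error then depends on the unknown control response, and holding it at the nominal level everywhere typically removes the gain in power \cite{kopp}. Best et al.\ \cite{best} proposed averaging the error over a design prior instead, and this metric is now used to compare and to size borrowing designs \cite{calderazzo,fontana}.

The case for the metric rests on the main result of \cite{best}. If the analysis prior is also the design prior, the average type I error is strictly controlled for a normal likelihood and asymptotically controlled for other distributions. Later exact results also concern normal data. Fontana and Held \cite{fontana} give closed forms for normal priors. Ohlssen et al.\ \cite{ohlssen} show that, with known variance and a flat prior on the treatment arm, the posterior probability of no benefit equals Box's predictive p-value \cite{box}, which is exactly calibrated. For a model whose arms share nuisance parameters they study calibration by simulation. We know of no finite-sample guarantee for a general likelihood.

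Asymptotics with a fixed prior are of limited help here, because they describe trials so large that the historical data no longer matter. Classical theory does not fill the gap. Probability matching expansions \cite{welch} need a fixed smooth prior, and exact matching in one dimension is essentially confined to location models \cite{lindley}. Posterior probabilities are calibrated when \emph{all} parameters are drawn from the prior \cite{cook}, but this does not determine the error at the null value. Priors that induce finite-sample coverage exist \cite{mueller}, but the whole prior is then chosen for that purpose, whereas ours is partly dictated by the historical data.

Ideally, strict control would hold for every regular likelihood, every control prior and every sample size. We show that this is false with default priors on the treatment effect, and we find the order of the worst-case error. We then show that it becomes true with a fixed sceptical prior on the contrast. No smoothness or support condition is placed on the informative prior, which may also change with the sample size.

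Section 2 states the general results and their limits. Sections 3 and 4 apply them to common endpoints, and Section 5 is a discussion. Proofs are in the supplementary material.

\section{Methods}

\subsection{Preliminary considerations}

Let $\delta$ be the treatment contrast, with null value $0$, and let $\psi$ collect all other parameters, including the control response $\theta_c$. Here $\psi$ lies in an arbitrary measurable space and $\delta$ in a compact interval $I_\psi$. Write $\vt=(\delta,\psi)$. The control data $y_c$ have a density depending only on $\psi$. Given $\vt$, the treated outcomes $y_1,\dots,y_n$ are independent of each other and of $y_c$, with positive densities $f_{i,\vt}$. All functions are assumed jointly measurable.

The analysis prior is proportional to $w(\delta,\psi)\,d\delta\,\pi(d\psi)$, where $w\ge0$ is integrable and the probability measure $\pi$ carries the historical information. The study is a success if
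\[
q(y)=\Pr(\delta\le 0\mid y)\le\alpha ,\qquad 0<\alpha<1 .
\]
With $\pi$ as design prior, the average type I error of \cite{best} is
\[
m=\int P_{0,\psi}\{q(y)\le\alpha\}\,\pi(d\psi).
\]
Let $\theta_t$ be the treatment response and $\delta^{null}$ the margin. The two usual formulations are as follows. In both, $\pi$ is the analysis prior of $\psi$.
\begin{itemize}
\item[(P1)] The contrast $\delta=\theta_t-\theta_c-\delta^{null}$ is a priori independent of $\psi$, with density $p$ and $p(0)>0$. Take $w=p(\delta)/p(0)$.
\item[(P2)] The response $\theta_t$ is a priori independent of $\psi$, with continuous distribution function $W$, strictly increasing on its support. Take $\delta=W(\theta_t)-W(\theta_c+\delta^{null})$. This changes neither the null nor the success criterion, and gives $w=1$.
\end{itemize}

\subsection{Finite-sample results for the average type I error}

Let $s_{i,\vt}=\partial_\delta\log f_{i,\vt}$, and let $\|\cdot\|_{i,\vt}$ be the $L^2$ norm under $f_{i,\vt}$.

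\medskip
\noindent\textbf{Condition A.} There is $B\ge1$ such that $[-1/B,1/B]\subset I_\psi\subset[-B,B]$ for all $\psi$. Each $f_{i,\vt}(z)$ is continuously differentiable in $\delta$. For all $\vt,\vt'$ we have $E_\vt s_{i,\vt}=0$ and $\|s_{i,\vt'}\|_{i,\vt}\le B$.
\medskip

Our bounds depend on how well the parameters can be estimated. Define
\[
D_i(\vt,\vt')=\|s_{i,\vt'}-s_{i,\vt}\|_{i,\vt}+\Big\|(1+|s_{i,\vt'}|)\Big(\frac{f_{i,\vt'}}{f_{i,\vt}}-1\Big)\Big\|_{i,\vt},
\qquad D^2=\frac1n\sum_{i=1}^n D_i^2 .
\]
Split the treated patients into groups $N_1$ and $N_2$. Let $\hat\vt_j$ be any estimator, with values in the parameter space, that does not use the outcomes in $N_j$. Let $\hat\delta$ be any estimator of $\delta$. These estimators play no part in the analysis of the trial.

Write $\EE_\delta X=\int E_{\delta,\psi}(X)\,\pi(d\psi)$, integrating over those $\psi$ with $\delta\in I_\psi$, and define $\PP_\delta$ likewise. Fix a cut-off $D_0\in(0,\infty]$. Suppose that $\rho>0$, $\Delta$ and $\zeta$ satisfy, for all $\delta$ and $j=1,2$,
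\[
\EE_\delta(\hat\delta-\delta)^4\le\rho^4,\qquad
\EE_\delta\big[D(\vt,\hat\vt_j)^2;\,D(\vt,\hat\vt_j)\le D_0\big]\le\Delta^2,\qquad
\PP_\delta\{D(\vt,\hat\vt_j)>D_0\}\le\zeta .
\]
Put
\[
\eps=\rho\,(1+\sqrt n\,\Delta)+n\zeta .
\]
Typically $\rho$ is of order $n^{-1/2}$ and $\zeta$ is negligible. Then $\eps$ is of order $n^{-1/2}+\Delta$, where $\Delta$ is the accuracy with which the treated outcome distribution can be estimated.

\begin{theorem}\label{t:bound}
Assume Condition A and $|w(\delta,\psi)-1|\le B|\delta|$. There is a constant $C_B$, depending only on $B$, such that for every $\alpha$,
\[
|m-\alpha|\le C_B\,\eps .
\]
\end{theorem}

Thus $q(y)$ is a uniform p-value under the averaged null, up to $C_B\eps$ in Kolmogorov distance. Any excess can be removed by a sceptical prior \cite{spiegelhalter}, here one whose density falls on the side of benefit.

\begin{theorem}\label{t:strict}
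Assume Condition A. Suppose $w\ge1+B\delta$ for $\delta\le0$ and $w\le e^{-K\delta}$ for $\delta>0$. There is a constant $C_B'$, depending only on $B$, such that
\[
K\ge \frac{C_B'\sqrt n\,\eps}{\alpha^2(1-\alpha)^2}\quad\Longrightarrow\quad m\le\alpha .
\]
\end{theorem}

The proofs do not approximate the posterior. The success criterion is a Bayes rule, so its risk cannot be lowered by first perturbing the data at random. We construct a perturbation that nearly mimics a small decrease in $\delta$ without knowing $\psi$. The comparison of experiments by randomisation is due to Blackwell \cite{blackwell} and Le Cam \cite{lecam}, and our use of sample splitting follows semiparametric practice \cite{schick}.

\subsection{Specific considerations for regular parametric models}

We call a family of positive densities $f_\eta$, with $\eta$ in a compact set $E\subset\mathbb R^k$, \emph{regular} if the following hold. The family is identifiable on $E$ and has nonsingular Fisher information there. It is twice continuously differentiable in $\eta$ on a neighbourhood of $E$. Finally, for some $r>0$,
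\[
\sup_{\eta,\eta'\in E}E_\eta|\nabla\log f_{\eta'}|^2<\infty,\qquad \sup_{\eta\in E}E_\eta G_\eta^6<\infty,
\]
where $G_\eta=\sup_{|\eta'-\eta|\le r}\{f_{\eta'}/f_\eta+|\nabla\log f_{\eta'}|+|\nabla^2\log f_{\eta'}|\}$. Examples are minimal exponential families on compact subsets of the interior of the natural parameter space, and logistic, Poisson and normal regressions with bounded, nondegenerate random covariates.

Suppose the treated patients are a sample from a regular family with $\eta=(\theta_t,\lambda)$, where $\lambda$ is part of $\psi$. Suppose the $n_c\ge1$ controls are a sample from a regular family whose parameter includes $\theta_c$. Under (P1), let $\delta$ range over a fixed compact interval with $0$ in its interior. Under (P2), let $\theta_t$ range over a compact interval on which $W$ is twice continuously differentiable with $W'>0$, and let $\theta_c+\delta^{null}$ stay in a compact subset of its interior.

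\begin{corollary}\label{c:regular}
In this setting the following hold, with constants independent of $n$, $n_c$ and $\pi$.
\begin{itemize}
\item[(a)] Under (P2), or under (P1) with $p$ Lipschitz, $|m-\alpha|\le C/\sqrt{\min(n,n_c)}$.
\item[(b)] Fix $\alpha$ and $R$. There is $K_0$ such that, under (P1) with $p(\delta)\propto e^{-K\delta}$ and $K\ge K_0$,
\[
\alpha-C_K/\sqrt n\ \le\ m\ \le\ \alpha
\]
for every $\pi$ and all sample sizes with $n\le Rn_c$. For fixed $K$ and $h$, the average power at $\delta=h/\sqrt n$ is within $O(n^{-1/4})$ of that under a uniform $p$, uniformly in $\pi$.
\end{itemize}
\end{corollary}

Part (b) extends the strict control of \cite{best} from the normal likelihood to every regular one. The same proof covers a normal prior with fixed variance $\tau^2$ and mean $-K\tau^2$, truncated to the range of $\delta$.

\subsection{Limits of the guarantees}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

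\begin{theorem}\label{t:sharp}
Fix $\alpha$. There are constants $c,d_1>0$, depending only on $\alpha$, for which the following hold.
\begin{itemize}
\item[(a)] Take a binary endpoint whose treatment response rate has a uniform prior on $[1/4,3/4]$. There are point-mass control priors for which $m=\alpha+\{\phi(z_\alpha)+o(1)\}/\sqrt n$.
\item[(b)] Take a binary endpoint with log-odds $\theta_t+\lambda x$ and $\theta_c+\lambda x$ in the two arms, where $x=\pm1$ with equal probability. Let $\delta=\theta_t-\theta_c$ be uniform on $[-3,3]$. For each $n_c\ge0$ there are two-point priors $\pi_n$ for which $\lim_{n\to\infty}m\ge\alpha+c/\sqrt{1+n_c}$.
\item[(c)] Divide the treated patients into $d$ strata of equal even size. A treated patient in stratum $j$ gives independent $N(\theta_c+t,1)$ and $N(e^{-t}\lambda_j,1)$ measurements, and $n$ controls give $N(\theta_c,1)$ measurements. Here $\theta_c\in[0,1]$, $t,\lambda_j\in[-1,1]$, and $\delta=t-x$ for a margin $|x|\le1/2$. Condition A holds with an absolute constant $B$, and $\eps=O(\sqrt{d/n})$ uniformly in $\pi$. If $d_1\le d\le cn$ and $0\le K\le c\sqrt d$, there are $\pi$ and $x$ such that $w=e^{-K\delta}$ gives
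\[
m\ge\alpha+c\sqrt{d/n}.
\]
\end{itemize}
\end{theorem}

Parts (a) and (b) show that default priors do not give strict control, and that Corollary \ref{c:regular}(a) has the right order in each arm size. With $n_c=0$, part (b) shows that even asymptotic control is not uniform over priors in a single-arm trial with a covariate. Part (c) shows that the term $\Delta$ in Theorem \ref{t:bound} is needed, and that the order $\sqrt n\,\eps$ in Theorem \ref{t:strict} cannot be reduced. Its priors are artificial and serve only to mark what can be guaranteed for all $\pi$.

\section{Case Study 1: Borrowing control data for binary and count endpoints}

For a logistic or Poisson regression, Corollary \ref{c:regular}(b) gives strict control for any joint prior on a compact set of intercepts and covariate effects. Without covariates we can name a suitable prior, and we need neither compactness nor concurrent controls.

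Let $\theta_t$ and $\theta_c$ be a priori independent, and suppose the treated arm has a real sufficient statistic $Y\sim P_{\theta_t}$. Suppose that $H(\theta\mid y)=\Pr(\theta_t\le\theta\mid Y=y)$ is nonincreasing in $y$, as it is under a monotone likelihood ratio.

\begin{proposition}\label{p:ordered}
The supremum of $m-\alpha$ over all levels, control likelihoods and control priors equals
\[
e_{\max}=\sup_{\theta,y}\,\{P_\theta(Y\ge y)-H(\theta\mid y)\}.
\]
\end{proposition}

This extends the argument of \cite{ohlssen}, which is the normal case with $e_{\max}=0$. For a binomial probability or a Poisson rate, take the prior $d\theta/\theta$, reading the posterior as a point mass at $0$ when $Y=0$. The identities behind the exact intervals of \cite{clopper,garwood} give $H(\theta\mid y)=P_\theta(Y\ge y)$, so $m\le\alpha$ for every control prior. If lower values are beneficial, the corresponding priors are $d\theta/(1-\theta)$ and $d\theta$.

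The choice can matter. Take a binary endpoint, a uniform prior on $\theta_t$, $\alpha=0.025$, and a control rate known to be $0.242/n$. For large $n$ a single responder gives $q\approx1-1.242\,e^{-0.242}<0.025$. Hence $m\approx1-e^{-0.242}\approx21\%$.

\section{Case Study 2: Borrowing information on a baseline hazard}

Suppose patients are followed until an event or a fixed time $\tau$. The hazard is $\lambda(\cdot)$ on control and $e^{-\delta}\lambda(\cdot)$ on treatment, with $\delta$ in a fixed compact interval around $0$. The nuisance parameter $\psi=\lambda$ is any measurable function with values in a fixed compact subset of $(0,\infty)$. Let $n\le Rn_c$.

\begin{corollary}\label{c:cox}
Condition A holds. For every fixed prior $\pi$ one can take $\eps\to0$. Uniformly over priors supported on hazards that are H\"older continuous with exponent $s\in(0,1]$ and a fixed constant, one can take $\eps\le Cn^{-s/(2s+1)}$.
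\end{corollary}

For all such H\"older priors, a Lipschitz prior on $\delta$ with $p(0)>0$ therefore gives $|m-\alpha|\le Cn^{-s/(2s+1)}$. The prior $p(\delta)\propto e^{-K\delta}$ gives strict control once $K\ge C_\alpha n^{1/(4s+2)}$. Bernstein--von Mises theorems for this model \cite{castillo} give conclusions at each fixed hazard, but they are asymptotic and need conditions on the prior.

\section{Discussion}

Strict control of the average type I error is not special to the normal likelihood. In a regular model, a sponsor and a regulator can agree on one sceptical prior for the contrast, and the guarantee then holds whichever historical data are selected. Without scepticism the error can exceed $\alpha$, by an amount whose worst-case order we have identified.

The results have limitations. We have not optimised the constants, and $K_0$ depends on the model, the level and the allocation ratio. For a particular trial it is better to compute $m$ directly. Under $p(\delta)\propto e^{-K\delta}$ the success region shrinks as $K$ grows, so an adequate $K$ can be found by a one-dimensional search. Our general theorems also assume a bounded range for $\delta$ and a single final analysis. Finally, like the result of \cite{best}, they require the design prior to equal the analysis prior. Sensitivity analyses under other design priors remain necessary.

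\section*{Supplementary material}

\subsection*{S1. Proofs of Theorems \ref{t:bound} and \ref{t:strict}}

In this subsection $C$ depends only on $B$. Let $p_\vt$ be the density of all the data with respect to a measure $\mu$. Put $\sigma(\delta)=\alpha-\ind\{\delta\le0\}$, and for a weight $v$ define
\[
T_v(y)=\iint\sigma(\delta)\,p_\vt(y)\,v(\delta,\psi)\,d\delta\,\pi(d\psi).
\]
In both theorems $w>0$ on $(-1/B,0)$. So the posterior is defined $\PP_0$-almost surely, and success is the event $T_w\ge0$.

For Theorem \ref{t:bound}, let $u(\delta)=(1+B\delta)_+^2$. For Theorem \ref{t:strict}, use the same formula for $\delta\le0$ and let $u(\delta)=e^{-K\delta}$ for $\delta>0$. In each case $u\le w$ for $\delta\le0$ and $u\ge w$ for $\delta>0$. Hence $T_u\ge T_w$, and
\[
m\le m_u:=\PP_0(S),\qquad S=\{T_u\ge0\}.
\]
Note that $u\le(1+B^2)^2$ on $[-B,B]$. Define the loss $\mathcal L(\delta,1)=(1-\alpha)\ind\{\delta\le0\}$ and $\mathcal L(\delta,0)=\alpha\ind\{\delta>0\}$, and put
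\[
\beta_\psi(\delta)=P_\vt(S),\qquad \gamma_\psi(\delta)=E_\vt\mathcal L(\delta,\ind_S),\qquad \bar\gamma(\delta)=\EE_\delta\mathcal L(\delta,\ind_S).
\]
By Condition A and Fubini's theorem, $\beta_\psi$ is absolutely continuous, and almost everywhere
\begin{equation}\label{e:deriv}
\beta_\psi'(\delta)=E_\vt\Big[\ind_S\sum_i s_{i,\vt}(y_i)\Big],\qquad |\beta_\psi'|\le B\sqrt n/2 .
\end{equation}

\paragraph{Step 1: the errors of $S$ occur near the null.} We show that
\begin{equation}\label{e:Gamma}
\Gamma:=\int\sqrt{u\bar\gamma}\,d\delta\le C\rho .
\end{equation}
Let $\omega(x)=1+x^2/\rho^2$, $Z=|\hat\delta-\delta|$ and $S^*=\{\hat\delta>0\}$. For almost every $y$,
\[
\iint\{\mathcal L(\delta,\ind_S)-\mathcal L(\delta,\ind_{S^*})\}\,p_\vt(y)\,u\,d\delta\,\pi(d\psi)=(\ind_{S^*}-\ind_S)\,T_u(y)\le0 .
\]
Multiply by $\omega(\hat\delta)$ and integrate over $y$. If $\mathcal L(\delta,\ind_{S^*})>0$, then $Z\ge\max(|\delta|,|\hat\delta|)$. Therefore
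\[
\int u\,\EE_\delta[\omega(\hat\delta)\mathcal L(\delta,\ind_S)]\,d\delta\le\int u\,\EE_\delta[\omega(Z);Z\ge|\delta|]\,d\delta .
\]
Also $\omega(\delta)\le4\omega(\hat\delta)+4\omega(Z)\ind\{Z\ge|\delta|/2\}$, and $\omega(\delta)\le4\omega(Z)$ on the event $Z\ge|\delta|/2$. Since $\EE_\delta\,\omega(Z)^2\le4$, we obtain
\[
\int\omega u\bar\gamma\,d\delta\le8\int u\,\EE_\delta[\omega(Z);Z\ge|\delta|/2]\,d\delta\le128\int\frac{u}{\omega}\,d\delta\le C\rho .
\]
As $\int d\delta/\omega\le4\rho$, the Cauchy--Schwarz inequality gives \eqref{e:Gamma}.

\paragraph{Step 2: perturbing the data.} For $i\in N_j$ write $s_i=s_{i,\vt}$, $\hat s_i=s_{i,\hat\vt_j}$ and $\hat f_i=f_{i,\hat\vt_j}$. The last two functions do not depend on the outcomes in $N_j$. Write $x^+$ and $x^-$ for positive and negative parts. Since scores have mean zero,
\[
c_i:=\int(1+\hat s_i^+)\hat f_i=\int(1+\hat s_i^-)\hat f_i\ \ge 1 .
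\]
We replace $y_i$, at rate $1+\hat s_i^+(y_i)$, by a draw from the density $\nu_i=(1+\hat s_i^-)\hat f_i/c_i$. The rate at which this changes the decision is
\[
\mathcal G(y)=\sum_i\{1+\hat s_i^+(y_i)\}\int\{\ind_S(y^{i\leftarrow z})-\ind_S(y)\}\,\nu_i(z)\,dz ,
\]
where $y^{i\leftarrow z}$ is $y$ with $y_i$ replaced by $z$, and $dz$ denotes the dominating measure. We have $\mathcal G\le0$ on $S$ and $\mathcal G\ge0$ off $S$, so $\mathcal G\,T_u\le0$. As $E_\vt|\mathcal G|\le n(1+B)$, integrating over $y$ gives
\begin{equation}\label{e:opt}
\iint\sigma(\delta)\,E_\vt(\mathcal G)\,u\,d\delta\,\pi(d\psi)\le0 .
\end{equation}

Put $\ell_i=\hat f_i/f_{i,\vt}$ and $\kappa_i=c_i^{-1}\int(1+\hat s_i^+)f_{i,\vt}$. Conditioning on all data except $y_i$ shows that the $i$th term of $\mathcal G$ has expectation
\[
E_\vt\big[\ind_S\,\{\kappa_i(1+\hat s_i^-)\ell_i-(1+\hat s_i^+)\}(y_i)\big].
\]
The function in braces equals $e_i-s_i$, where
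\[
e_i=s_i-\hat s_i+(1+\hat s_i^-)(\kappa_i\ell_i-1).
\]
By \eqref{e:deriv}, for almost every $\delta$,
\begin{equation}\label{e:gen}
E_\vt\mathcal G=-\beta_\psi'(\delta)+E_\vt\Big[\ind_S\sum_i e_i(y_i)\Big].
\end{equation}

\paragraph{Step 3: the remainder.} Condition on the data outside $N_j$. The variables $e_i(y_i)$, $i\in N_j$, are then independent. They have mean zero by the definition of $\kappa_i$, and absolute mean at most $B+2(1+B)$. Write $D_i=D_i(\vt,\hat\vt_j)$. Then
\[
\kappa_i\le1+B,\qquad |\kappa_i-1|=c_i^{-1}\Big|\int(1+\hat s_i^+)(1-\ell_i)f_{i,\vt}\Big|\le D_i .
\]
Using $\kappa_i\ell_i-1=\kappa_i(\ell_i-1)+(\kappa_i-1)$, we get $\|e_i\|_{i,\vt}\le2(1+B)D_i$. Put
\[
V=\sum_{j=1}^2\ind\{D(\vt,\hat\vt_j)\le D_0\}\sum_{i\in N_j}e_i(y_i),\qquad V'=\sum_ie_i(y_i)-V .
\]
It follows that
\[
E_\vt V=0,\qquad \EE_\delta V^2\le16(1+B)^2n\Delta^2,\qquad \EE_\delta|V'|\le(2+3B)\,n\zeta .
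\]
Because $V$ is centred,
\[
|\sigma(\delta)E_\vt(\ind_SV)|\le|\sigma(\delta)|\sqrt{\beta_\psi(1-\beta_\psi)\,E_\vt V^2}\le\sqrt{\gamma_\psi\,E_\vt V^2}.
\]
Apply Cauchy--Schwarz over $\pi$ and then \eqref{e:Gamma} to obtain
\begin{equation}\label{e:rem}
\iint\Big|\sigma(\delta)E_\vt\Big[\ind_S\sum_ie_i\Big]\Big|\,u\,d\delta\,\pi(d\psi)\le C(\sqrt n\,\Delta\,\Gamma+n\zeta)\le C\eps .
\end{equation}

\paragraph{Step 4: integration by parts.} Away from $0$ we have $-\sigma\beta_\psi'=\gamma_\psi'$ almost everywhere. So \eqref{e:opt}--\eqref{e:rem} give $\iint\gamma_\psi'u\,d\delta\,\pi(d\psi)\le C\eps$. Now $u(0)=1$, the function $u$ vanishes at the left end of $I_\psi$, and
\[
\gamma_\psi(0-)-\gamma_\psi(0+)=(1-\alpha)\beta_\psi(0)-\alpha\{1-\beta_\psi(0)\}=\beta_\psi(0)-\alpha .
\]
Integrate by parts on each side of $0$ and drop the nonnegative term at the right end of $I_\psi$. This gives
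\begin{equation}\label{e:key}
m_u-\alpha\le C\eps+\int u'\bar\gamma\,d\delta .
\end{equation}
On the set where $u$ is given by $(1+B\delta)_+^2$, we have $u'=2B\sqrt u$. As $\bar\gamma\le1$, this set contributes at most $2B\Gamma\le C\rho$ to the integral.

\paragraph{Conclusion for Theorem \ref{t:bound}.} By \eqref{e:key}, $\PP_0(T_w\ge0)\le\alpha+C\eps$. Replacing $(\delta,\alpha)$ by $(-\delta,1-\alpha)$ preserves the assumptions and changes $T_w$ to $-T_w$. Hence $\PP_0(T_w\le0)\le1-\alpha+C\eps$, and so $m\ge\alpha-C\eps$. \qed

\paragraph{Conclusion for Theorem \ref{t:strict}.} Here \eqref{e:key} gives, for some $C_0=C_0(B)$,
\begin{equation}\label{e:slack}
m_u-\alpha\le C_0\eps-K\int_0^{1/B}e^{-K\delta}\bar\gamma(\delta)\,d\delta .
\end{equation}
Let $c_0=\alpha(1-\alpha)/8$ and $C_B'=128BC_0$, so that $K\ge2BC_0\sqrt n\,\eps/c_0^2$. By \eqref{e:deriv}, the function $\bar\beta(\delta)=\PP_\delta(S)$ is Lipschitz on $[-1/B,1/B]$ with constant $B\sqrt n/2$.

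Suppose first that $C_0\eps\le c_0$. Then $m_u\le(1+\alpha)/2$. Put $t=(1-\alpha)/(2B\sqrt n)$. On $(0,t]$ we have $1-\bar\beta\ge(1-\alpha)/4$, so $\bar\gamma\ge2c_0$. The term subtracted in \eqref{e:slack} is therefore at least
\[
2c_0(1-e^{-Kt})\ge c_0\min(1,Kt)\ge C_0\eps ,
\]
and $m_u\le\alpha$.

Suppose instead that $C_0\eps>c_0$, so that $K>2B\sqrt n/c_0$. Since $\int_ST_u\,d\mu\ge0$,
\[
(1-\alpha)\int_{-1/B}^0u\bar\beta\,d\delta\le\alpha/K .
\]
Put $t=\alpha/(2B\sqrt n)$. If $m_u>\alpha$, then $u\ge1/4$ and $\bar\beta\ge\alpha/2$ on $[-t,0]$. This gives $c_0t\le\alpha/K$, that is $K\le2B\sqrt n/c_0$, a contradiction. \qed

\subsection*{S2. Proof of Corollary \ref{c:regular}}

By dominated convergence, $\eta\mapsto f_\eta$ is continuously differentiable in $L^1$, and scores have mean zero. Consider the functions $(f_\eta-f_{\eta'})/|\eta-\eta'|$ for distinct $\eta,\eta'\in E$. Every sequence of them has a subsequence converging in $L^1$, either to another such function or to $v\cdot\nabla f_\eta$ with $|v|=1$. No limit is zero, by identifiability and nonsingular information.

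Each $\xi$ in this compact closure has $\int\xi\operatorname{sign}\xi>0$. A finite subcover therefore yields a bounded vector statistic $M$ with $|E_\eta M-E_{\eta'}M|\ge c|\eta-\eta'|$. The estimator $\hat\eta\in E$ that minimises the distance from $E_{\hat\eta}M$ to the sample mean $\bar M$ satisfies $|\hat\eta-\eta|\le2|\bar M-E_\eta M|/c$. Its fourth-moment error is $O(n^{-2})$, uniformly on $E$. Applying this to both arms gives $\rho\le C(n^{-1/2}+n_c^{-1/2})$.

The score for $\delta$ is $\partial_{\theta_t}\log f_\eta$ under (P1), and this divided by $W'(\theta_t)$ under (P2). So Condition A holds, and $D$ depends only on $(\eta,\eta')$. For $|\eta-\eta'|\le r$, the mean value theorem bounds both functions in the definition of $D_i$ by $C|\eta-\eta'|G_\eta^3$. Hence $D\le C_1|\eta-\eta'|$ in that range.

Split the treated arm into halves, estimate $\eta$ from each, and take $D_0=C_1r$. For $n=1$, use a constant estimator on the empty half. Then $\Delta\le Cn^{-1/2}$ and $\zeta\le Cn^{-2}$, so
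\[
\eps\le C(n^{-1/2}+n_c^{-1/2})\quad\text{for every }\pi .
\]
Theorem \ref{t:bound} gives (a). If $n\le Rn_c$, then $\sqrt n\,\eps$ is bounded, so Theorem \ref{t:strict} gives the upper bound in (b). The lower bound follows from (a).

Let $S_K$ be the success region under $w=e^{-K\delta}$. The comparison at the start of S1 gives $S_K\subset S_0$, and (a) gives $\PP_0(S_0\setminus S_K)\le C/\sqrt n$. For $|\delta|\le r$ we have $E_{0,\psi}(p_{\delta,\psi}/p_{0,\psi})^2\le(1+C\delta^2)^n$. By Cauchy--Schwarz, $\PP_{h/\sqrt n}(S_0\setminus S_K)=O(n^{-1/4})$. \qed

\subsection*{S3. Proof of Theorem \ref{t:sharp}}

\paragraph{Part (a).} Let $Y$ be the number of responders and $k=\lceil n/2\rceil$. Under the uniform prior on $[0,1]$,
\[
H(\theta\mid k)=\Pr\{\mathrm{Bin}(n+1,\theta)\ge k+1\}=P_\theta(Y\ge k)-(1-\theta)P_\theta(Y=k).
\]
Truncating the prior to $[1/4,3/4]$ changes $H(\cdot\mid k)$ by an exponentially small amount. Put the control prior at the value $\theta$ where the truncated version equals $\alpha$. Then success means $Y\ge k$, and $\theta=1/2-\{z_\alpha+o(1)\}/(2\sqrt n)$. The local limit theorem gives $(1-\theta)P_\theta(Y=k)\sim\phi(z_\alpha)/\sqrt n$. \qed

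\paragraph{Part (b).} Put $g=(1+n_c)^{-1/2}$. Let $\pi_n$ give mass $1/2$ to each of $(\theta_c,\lambda)=(1+bg,\,b/\sqrt n)$, $b=0,1$. Suppose atom $b$ is true and $\delta=0$. Put $\theta=1+bg$ and $\mathcal J=\mathcal J(\theta)=e^\theta/(1+e^\theta)^2$. The treated log-likelihood ratio of $(\theta+h/\sqrt n,\,l/\sqrt n)$ against $(\theta,0)$ is
\[
hU_1+lU_2-\mathcal J(h^2+l^2)/2+o_P(1),
\]
where in the limit $U_1\sim N(0,\mathcal J)$ and $U_2\sim N(b\mathcal J,\mathcal J)$ are independent. The log-likelihood is concave in $h$, so its exponential may be integrated over $h$ in the limit.

The posterior probability of atom $1$ thus converges in law to a variable $p$ with odds $\Lambda_c\exp(U_2-\mathcal J/2)$. Here $\Lambda_c$ is the control likelihood ratio of $(1+g,0)$ against $(1,0)$. Put $U=\Phi(-U_1/\sqrt{\mathcal J})$, which is uniform and independent of $p$. Then $q$ converges in law to $p+(1-p)U$ if $b=0$, and to $pU$ if $b=1$.

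Let $E^a$ denote expectation under the equal mixture of the two atoms, in the experiment consisting of the control data and an independent $N(ba,1)$ observation. Put $a_b=\mathcal J(1+bg)^{1/2}$ and $F(a)=E^a\min(p,\alpha)$. In this mixture the two atoms have conditional probabilities $1-p$ and $p$. Hence
\[
\lim m=E^{a_0}(\alpha-p)_++E^{a_1}\min(p,\alpha)=\alpha+F(a_1)-F(a_0).
\]
With $E_0$ denoting expectation over the control data under atom $0$,
\begin{align*}
F(a)&=\frac\alpha2+\frac12E_0\int\min\{(1-\alpha)\Lambda_c\phi(x-a),\,\alpha\phi(x)\}\,dx,\\
F'(a)&=-\frac\alpha2E_0\,\phi\Big(\frac a2+\frac1a\log\frac{\alpha}{(1-\alpha)\Lambda_c}\Big).
\end{align*}
Since $n_cg^2\le1$, the mean of $|\log\Lambda_c|$ is bounded uniformly in $n_c$. So $-F'$ is bounded below by a positive constant on $[\mathcal J(2)^{1/2},\mathcal J(1)^{1/2}]$. Finally, $a_0-a_1$ is at least a constant multiple of $g$, because $\mathcal J'<0$ on $[1,2]$. \qed

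\paragraph{Part (c).} The scores are linear in the observations with bounded coefficients, so Condition A holds. In stratum $j$,
\[
D_i\le C(|t-t'|+|\theta_c-\theta_c'|+|\lambda_j-\lambda_j'|).
\]
Halve each stratum, use plug-in estimators based on sample means and clipped to the parameter range, and take $D_0=\infty$. This gives $\rho\le Cn^{-1/2}$, $\Delta\le C\sqrt{d/n}$ and $\zeta=0$.

For the lower bound we build a prior under which the second measurements reveal $\theta_c$ just below $t=0$ and conceal it just above.

\medskip
\noindent\emph{Two codebooks.} We use the random coding arguments of Shannon \cite{shannon} and of Han and Verd\'u \cite{han}. Let $X\sim N(a\xi,I_d)$ with $\xi\in\{\pm1\}^d$. Let $Q_a$ be the law of $X$ for uniform $\xi$, and let $\iota(\xi,X)$ be the log density of $N(a\xi,I_d)$ with respect to $Q_a$.

Under the joint law, $\iota$ is a sum of $d$ independent copies of a variable with mean $\mathcal I(a)$, whose variance is bounded for $a\in[1/2,2]$. By \cite{guo}, $\mathcal I'(a)$ equals $a$ times the minimum mean squared error for estimating one sign. It is therefore bounded below by a positive constant on this interval.

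Draw two lists $\mathcal C_0,\mathcal C_1$, each of $M=\lceil e^{d\mathcal I(1)}\rceil$ independent uniform words, and let $\xi$ be uniform on $\mathcal C_b$. Take $L$ large and then $d$ large.
\begin{itemize}
\item At $a=e^{L/\sqrt d}$, Chebyshev's inequality gives $\iota\ge\log M+\sqrt d$ with probability $1-O(L^{-2})$. Put $\hat b=1$ if some word of $\mathcal C_1$ reaches this threshold, and $\hat b=0$ otherwise. A word independent of $X$ has $Ee^\iota=1$, so it reaches the threshold with probability at most $e^{-\sqrt d}/M$. For each $b$, the expected error probability is thus at most $O(L^{-2})+e^{-\sqrt d}$.
\item At $a=e^{-L/\sqrt d}$, we have $\iota\le\log M-\sqrt d$ with probability $1-O(L^{-2})$. The density of $X$ given $b$ with respect to $Q_a$ is $M^{-1}\sum_{\xi\in\mathcal C_b}e^{\iota(\xi,X)}$. Split each term at this threshold. The upper parts have total mean $O(L^{-2})$. The average of the lower parts has variance over lists at most $e^{-\sqrt d}$, after integration against $Q_a$. So the expected total variation distance from $Q_a$ is at most $O(L^{-2})+e^{-\sqrt d/2}$.
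\end{itemize}
Hence, for any $\eta>0$, there is $L$ such that for all large $d$ some pair of lists makes both error probabilities and both distances at most $\eta$.

\medskip
\noindent\emph{The prior and its Bayes risk.} Let $b$ be uniform on $\{0,1\}$, and put $\theta_c=b/\sqrt n$ and $\lambda=\sqrt{d/n}\,\xi$ with $\xi$ uniform on $\mathcal C_b$. Let $p_t$ be the resulting marginal density of the data, and put $A_x=\int_{-1}^xp_t\,e^{-Kt}dt$. With loss $\mathcal L(t-x,\cdot)$ and weight $e^{-Kt}$, the Bayes risk at margin $x$ is
\[
r(x)=\int\{\min(A_x,\alpha A_1)-\alpha A_x\}\,d\mu .
\]
Success at margin $x$ means $A_x\le\alpha A_1$, and $A_x$ is strictly increasing in $x$. Differentiating the integrand and using Fubini's theorem gives
\begin{equation}\label{e:envelope}
r(x_2)-r(x_1)=\int_{x_1}^{x_2}e^{-Kx}\{m(x)-\alpha\}\,dx ,
\end{equation}
where $m(x)$ is the average type I error at margin $x$. We take $x_1=-L/\sqrt d$ and $x_2=L/\sqrt d$.

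At margin $x$, put $h=\sqrt n(t-x)$. The standardised sufficient statistics are
\[
Z_t\sim N(b+h,1),\qquad Z_c\sim N(b,1),\qquad X\sim N(e^{-t}\xi,I_d),
\]
and they are independent given $b$ and $t$. Let $R(h_0)$ be the Bayes risk based on $(Z_t,Z_c)$ alone, with Lebesgue measure on $|h|\le h_0$. By monotone convergence, $R(h_0)\uparrow R(\infty)$. Let $R^*$ be the risk over all $h\in\mathbb R$ of the rule $Z_t-b\ge z_\alpha$, which is optimal when $b$ is known. Then $R(\infty)>R^*$, because the optimal decisions for the two values of $b$ differ strictly when $z_\alpha<Z_t<z_\alpha+1$.

For $x\in\{x_1,x_2\}$ and $|h|\le h_0$, replacing $t$ by $x$ in the law of $X$ costs $O(h_0\sqrt{d/n})=O(h_0\sqrt c)$ in total variation. On the same range, $|Kt|\le c(L+h_0)$. At $x_2$ the law of $X$ is thus close to a law free of $b$ and $h$, so
\[
\sqrt n\,r(x_2)\ge e^{-c(L+h_0)}\big[R(h_0)-2h_0\{\eta+O(h_0\sqrt c)\}\big].
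\]
At $x_1$, use the rule $Z_t-\hat b\ge z_\alpha$. Whatever the value of $\hat b$, its error probability is at most $\Phi(1+|z_\alpha|-|h|)$. If $cL\le1$ and $c\le1$, then $e^{-Kt}\le e^{1+|h|}$, and so
\[
\sqrt n\,r(x_1)\le e^{c(L+h_0)}\big[R^*+2h_0\{\eta+O(h_0\sqrt c)\}\big]+\int_{|h|>h_0}e^{1+|h|}\Phi(1+|z_\alpha|-|h|)\,dh .
\]
Choose $h_0$ large, then $\eta$ small, which fixes $L$, then $d_1$ large and $c$ small. We obtain
\[
r(x_2)-r(x_1)\ge\frac{R(\infty)-R^*}{2\sqrt n}.
\]
The interval in \eqref{e:envelope} has length $2L/\sqrt d$, and $e^{-Kx}\le e$ on it. So for some $x$ in it,
\[
m(x)-\alpha\ge\frac{R(\infty)-R^*}{4eL}\sqrt{\frac dn}.
\]
Reducing $c$ if necessary completes the proof. \qed

\subsection*{S4. Proofs for the case studies}

\paragraph{Proposition \ref{p:ordered}.} Let $G$ be the posterior of $\theta=\theta_c+\delta^{null}$ given $y_c$. Under the averaged null, $G$ is also the conditional law of $\theta_t$ given $y_c$. So $\bar F(y)=\int P_\theta(Y\ge y)\,G(d\theta)$ is the conditional probability that $Y\ge y$, and $\Pr\{\bar F(Y)\le a\mid y_c\}\le a$ for all $a\ge0$. Since
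\[
q=\int H(\theta\mid Y)\,G(d\theta)\ge\bar F(Y)-e_{\max},
\]
we get $m\le\alpha+e_{\max}$.

Conversely, take a point mass at $\theta$ and a level $\alpha>H(\theta\mid y)$. Every $Y\ge y$ is then a success, so $m\ge P_\theta(Y\ge y)$. Let $\alpha\downarrow H(\theta\mid y)$. Pairs with $H(\theta\mid y)=1$ can be ignored, because letting $\alpha\downarrow0$ shows that $\sup(m-\alpha)\ge0$. \qed

\paragraph{Corollary \ref{c:cox}.} Let $T$ be the observed time, $J$ the event indicator and $\Lambda$ the cumulative control hazard. A treated patient has density $\{e^{-\delta}\lambda(T)\}^J\exp\{-e^{-\delta}\Lambda(T)\}$ and score $e^{-\delta}\Lambda(T)-J$. The densities are bounded above and away from zero, and the scores are bounded. So Condition A holds and
\[
D\le C(|\delta-\delta'|+\|\lambda-\lambda'\|_2).
\]
The contrast is a Lipschitz function of the two survival probabilities at $\tau$, which lie in a compact subset of $(0,1)$. Clipped sample proportions give $\rho\le Cn^{-1/2}$, and the same rate holds using half of the treated arm.

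Estimate $\lambda$ by a histogram of the control event times with $k$ equal bins, divided by the empirical survival function. Clip the denominator and the ratio to their known ranges. If $\lambda_k$ is the binwise average of $\lambda$, then
\[
E\|\hat\lambda-\lambda\|_2^2\le C\big(k/n+k^{-2}+\|\lambda-\lambda_k\|_2^2\big).
\]
Take $D_0=\infty$ and $\zeta=0$. For a fixed $\pi$, let $k\to\infty$ with $k/n\to0$. Dominated convergence then gives $\Delta\to0$. For H\"older hazards, $k=\lceil n^{1/(2s+1)}\rceil$ gives $\Delta\le Cn^{-s/(2s+1)}$. \qed

\end{document}
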